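\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\def\Pty{{\sf p}}

\begin{document}

\title[Pertinency and the Auslander map]
{Pertinency of Hopf actions and\\ the Auslander map as a restriction map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bao-He-Zhang criterion for the noncommutative
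Auslander theorem by comparing the Auslander map with the restriction of
linear forms to an ideal. The proof applies to every finite dimensional Hopf
algebra.
\end{abstract}

\subjclass[2020]{Primary 16E65, 16T05, Secondary 16S40, 16W22}

\keywords{Auslander theorem, pertinency, Hopf algebra action, smash product,
Cohen-Macaulay property.}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

A theorem of Auslander \cite{Au}, basic to the McKay correspondence,
identifies the skew group algebra $R\ast G$ with $\End_{R^G}(R)$ when $R$ is a
complex polynomial ring and $G$ is a finite linear group without
pseudo-reflections. Bao, He and Zhang \cite{BHZ} found a numerical criterion
for the same conclusion when a semisimple Hopf algebra acts on an
Artin-Schelter (AS) regular, Cohen-Macaulay algebra. The aim of this paper is
to derive their criterion from one identity in the smash product and one
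commutative square.

{\bf Setup:} \emph{Throughout, $H$ is a finite dimensional Hopf algebra over a
field $\Bbbk$, $t\in H$ is a nonzero left integral, and $R$ is a left
$H$-module algebra. We put}
$$A=R^H,\qquad B=R\# H,\qquad I=BtB,\qquad E=\End_A(R_A).$$

The \emph{Auslander map} is the natural algebra homomorphism
$$\varphi: B\longrightarrow E,\qquad \varphi(r\# h)(x)=r(h\cdot x).$$
The \emph{grade} of a right module $M$ over a ring $T$ is
$j_T(M)=\inf\{i\mid \Ext^i_T(M,T)\neq 0\}$. The zero module has grade
$\infty$ and Gelfand-Kirillov dimension $-\infty$.

\begin{definition}
\cite[Definitions 0.1 and 0.2]{BHZ}
\label{def0.1}
\begin{enumerate}
\item[(1)]
When $\GKdim R<\infty$, the number $\Pty(R,H)=\GKdim R-\GKdim B/I$ is called
the \emph{pertinency} of the action.
\item[(2)]
The action is \emph{homologically small} if $j_R(B/I)\geq 2$.
\end{enumerate}
\end{definition}

Homological smallness is also read in the literature with the grade taken over
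$B$, see \cite[Definition 2.4]{LZ}. We include both readings in the statement
of the criterion.

\begin{theorem}
\cite[Theorem 0.3]{BHZ}
\label{thm0.2}
Suppose that $R$ is noetherian, connected graded, AS regular and
Cohen-Macaulay with $\GKdim R\geq 2$, that $H$ is semisimple, and that the
action is homogeneous and inner faithful. The following conditions are
equivalent.
\begin{enumerate}
\item[(1)] $\Pty(R,H)\geq 2$.
\item[(2)] $j_R(B/I)\geq 2$.
\item[(2$'$)] $j_B(B/I)\geq 2$.
\item[(3)] $\varphi: R\# H\to\End_{R^H}(R)$ is an isomorphism of algebras.
\end{enumerate}
\end{theorem}

The proof in \cite{BHZ} goes through an equivalence of quotient categories, a
spectral sequence, and a computation of the $H$-action on Ext groups. The
shortest earlier route we know combines three results, which are used together
by Zhu \cite{Zhu}; see also Li and Zhu \cite{LZ}.
\begin{enumerate}
\item[(a)]
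For an idempotent $e\in B$, the map $B\to\End_{eBe}(Be)$ is bijective exactly
when $j_B(B/BeB)\geq 2$. Buchweitz \cite[Proposition 2.9]{Bu} proves this by
dualizing the multiplication map $Be\otimes_{eBe}eB\to B$ and controlling its
kernel.
\item[(b)]
$R\subseteq B$ is a Frobenius extension. This is deduced from the fact that an
integral of $H^*$ is a Frobenius form on $H$ \cite[Lemma 4.1]{LZ}.
\item[(c)]
Frobenius extensions preserve the grade \cite[Section 5.4]{AB}.
\end{enumerate}

We use none of (a)--(c). The Cohen-Macaulay hypothesis concerns $R$, and the
Auslander map can be analyzed over $R$ from the start: it agrees with the
restriction map $\Hom_R(B,R)\to\Hom_R(I,R)$ up to a bijection on the source
and an injection on the target. This leads to the following statement.

\begin{theorem}
\label{thm0.3}
For any $H$ and $R$ as in the Setup, the following hold.
\begin{enumerate}
\item[(1)] $\ker\varphi\cong\Hom_R(B/I,R)$.
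\item[(2)] If $\varphi$ is injective, then $\coker\varphi\cong\Ext^1_R(B/I,R)$.
\end{enumerate}
In particular, $\varphi$ is bijective if and only if $j_R(B/I)\geq 2$.
\end{theorem}

It follows that conditions (1), (2) and (3) of Theorem \ref{thm0.2} are
equivalent for every action of a finite dimensional Hopf algebra on a
Cohen-Macaulay algebra [Theorem \ref{thm3.1}]. For non-semisimple $H$, Chen,
Li and Wu \cite[Theorem 1.4]{CLW} obtained (1) $\Rightarrow$ (3) when $R$ is a
noetherian Cohen-Macaulay domain that is faithful as an $H$-module. Their
method is a Morita theory for Gabriel topologies, which also gives
torsion-theoretic criteria for $\varphi$ to be injective or bijective.

Two ideas in our proof are borrowed. Factoring $\varphi$ through a dual of $I$
is taken from Buchweitz's proof of (a), where the dual is formed over $B$.
Using the two tensor factors of $\Delta(t)$ as bases of $H$ goes back to Larson
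and Sweedler \cite{LS}. It is a standard device in Hopf-Galois theory, which is
the case $I=B$; see \cite{KT,CFM} and \cite[Section 8.3]{Mon}.

Section \ref{sec1} contains the definitions and two elementary lemmas.
Theorems \ref{thm0.3} and \ref{thm0.2} are proved in Sections \ref{sec2} and
\ref{sec3} respectively. Section \ref{sec4} is a supplement, on which nothing
else depends. It recovers the categorical condition that is added to the
criterion in \cite[Theorem 3.5]{BHZ}.

\section{Preliminaries}
\label{sec1}

Modules over $A$, $R$ and $B$ are right modules unless we say otherwise. We
write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, and $\varepsilon$ and $S$ denote the
counit and the antipode. A left integral satisfies $ht=\varepsilon(h)t$ for all
$h\in H$.

The proofs in Sections \ref{sec1}--\ref{sec3} quote only the following textbook
facts \cite[Theorems 2.1.3 and 2.2.1]{Mon}: \emph{the antipode of $H$ is
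bijective; the left integrals form a one-dimensional space; and
$\varepsilon(t)\neq 0$ if $H$ is semisimple.} In the semisimple case we
normalize $\varepsilon(t)=1$, so that $t^2=t$.

We regard $R$ and $H$ as subalgebras of $B$ and write $rh$ for $r\# h$. A dot
always denotes the action of $H$ on $R$. For $h\in H$ and $x\in R$,
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
hx=(h_{(1)}\cdot x)\,h_{(2)},\qquad xh=h_{(2)}\,(S^{-1}(h_{(1)})\cdot x).
\end{equation}
These formulas describe mutually inverse maps between $H\otimes R$ and
$R\otimes H$. Hence any $\Bbbk$-basis of $H$ is a basis of $B$ both as a left
and as a right $R$-module. Each $th$ is again a left integral, so
$Ht=tH=\Bbbk t$. We therefore have
\begin{equation}
\label{E1.0.2}\tag{E1.0.2}
Bt=Rt,\qquad I=RtR,\qquad t\cdot R\subseteq A,\qquad
ta=at\ \text{ for } a\in A.
\end{equation}

The next lemma provides the identity on which the proof rests.

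\begin{lemma}
\label{lem1.1}
There are $\Bbbk$-bases $g_1,\dots,g_n$ and $h_1,\dots,h_n$ of $H$ such that
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
xt=\sum_{i=1}^n g_i\,(h_i\cdot x)\qquad\text{for all } x\in R.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Delta(t)=\sum_{i=1}^n S(h_i)\otimes g_i$ with $n$ minimal, so that both
families are linearly independent. Then \eqref{E1.1.1} is a case of
\eqref{E1.0.1}, and we only need to show that the span $W$ of the $g_i$ is $H$.
Since $t$ is a left integral,
$$t_{(1)}\otimes ht_{(2)}=S(h_{(1)})h_{(2)}t_{(1)}\otimes h_{(3)}t_{(2)}
=S(h)t_{(1)}\otimes t_{(2)}\in H\otimes W$$
for all $h\in H$. Thus $W$ is a left ideal. Choose a linear form $\mu$ on $H$
with $\mu(t)=1$. Then $1=\mu(t_{(1)})S(t_{(2)})t_{(3)}\in HW=W$, so $W=H$.
\end{proof}

The \emph{growth} of a sequence of finite dimensional spaces $X_m$ is
$\limsup_m\log_m\dim X_m$. For an algebra $T$ and a $T$-module $M$, the numbers
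$\GKdim T$ and $\GKdim M$ are the suprema of the growths of $V^m$ and of $UV^m$
respectively, over finite dimensional subspaces $V\subseteq T$ and
$U\subseteq M$.

\begin{definition}
\cite[Definition 1.4]{BHZ}
\label{def1.2}
Suppose $\GKdim R=d\in\mathbb N$, and let $M$ range over the nonzero finitely
generated $R$-modules.
\begin{enumerate}
\item[(1)] $R$ is \emph{Cohen-Macaulay} if $j_R(M)+\GKdim M=d$ for all $M$.
\item[(2)] $R$ is \emph{CM$(2)$} if, for all $M$, the inequalities
$j_R(M)\geq 2$ and $\GKdim M\leq d-2$ are equivalent.
\end{enumerate}
\end{definition}

Clearly (1) implies (2). To apply either condition to the pertinency, we need
the following standard observation.

\begin{lemma}
\label{lem1.3}
The algebra $B/I$ and the $R$-module $B/I$ have the same GK-dimension.
\end{lemma}

\begin{proof}
Let $V$ range over the finite dimensional $H$-stable subspaces of $R$ that
contain $1$. By \eqref{E1.0.1}, $HV=VH$, so $(HV)^m=HV^m$. Every finite subset
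of $R$ lies in some $V$, and every finite subset of $B$ lies in some $HV$.
Hence both dimensions equal the supremum over $V$ of the growth of the image of
$HV^m$ in $B/I$.
\end{proof}

\section{A restriction theorem}
\label{sec2}

In this section $R$ is an arbitrary left $H$-module algebra.

\begin{proof}[Proof of Theorem \ref{thm0.3}]
With the bases of Lemma \ref{lem1.1}, consider the square
$$\begin{CD}
\Hom_R(B,R) @>{\res}>> \Hom_R(I,R)\\
@V{\theta}VV @VV{\rho}V\\
B @>{\varphi}>> E
\end{CD}$$
where $\res$ is restriction and
$$\theta(u)=\sum_i u(g_i)h_i,\qquad \rho(u)(x)=u(xt).$$
The map $\theta$ is bijective because $B=\bigoplus_i g_iR=\bigoplus_i Rh_i$.
Each $\rho(u)$ is $A$-linear because $t$ commutes with $A$, and $\rho$ is
injective because $I=RtR$. The square commutes, since \eqref{E1.1.1} gives
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
u(xt)=\sum_i u(g_i)(h_i\cdot x)=\varphi(\theta(u))(x)
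\qquad\text{for } u\in\Hom_R(B,R).
\end{equation}

(1) It follows that $\ker\varphi\cong\ker(\res)=\Hom_R(B/I,R)$.

(2) Use $\varphi$ to regard $B$ as a subalgebra of $E$, and let $f\in E$. For
$x,y\in R$ we have $f(x(t\cdot y))=f(x)(t\cdot y)$, because $t\cdot y\in A$. In
the algebra $E$ this reads
\begin{equation}
\label{E2.0.2}\tag{E2.0.2}
f\circ(xt)=f(x)\,t.
\end{equation}
Hence $f\circ I\subseteq I$. Put $\tau=\theta^{-1}(1)$, so that $\tau(xt)=x$ by
\eqref{E2.0.1}. Then $u(b)=\tau(f\circ b)$ defines an element
$u\in\Hom_R(I,R)$, and $\rho(u)=f$ by \eqref{E2.0.2}. So $\rho$ is bijective
and
$$\coker\varphi\cong\coker(\res)\cong\Ext^1_R(B/I,R),$$
where the last isomorphism holds because $B$ is a free $R$-module.
\end{proof}

Equation \eqref{E2.0.2} also settles the version with the grade over $B$,
which is Buchweitz's criterion for the idempotent $t$.

\begin{corollary}
\label{cor2.1}
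If $H$ is semisimple, then $\varphi$ is bijective if and only if
$j_B(B/I)\geq 2$.
\end{corollary}

\begin{proof}
The inequality says that $\res':B=\Hom_B(B,B)\to\Hom_B(I,B)$ is bijective. For
$v\in\Hom_B(I,B)$ we have $v(xt)=v(xt)t\in Rt$, so the rule
$v(xt)=\rho'(v)(x)\,t$ defines an injection $\rho':\Hom_B(I,B)\to E$. Since
$bxt=\varphi(b)(x)\,t$ for $b\in B$, we get $\varphi=\rho'\circ\res'$. If
either $\varphi$ or $\res'$ is bijective, then $\varphi$ is injective. In that
case $\rho'$ is bijective, because it sends $(b\mapsto f\circ b)$ to $f$ by
\eqref{E2.0.2}. Thus $\varphi$ is bijective exactly when $\res'$ is.
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}
\label{sec3}

We first state the criterion in the generality that the argument gives.

\begin{theorem}
\label{thm3.1}
Let $H$ be a finite dimensional Hopf algebra and let $R$ be a left $H$-module
algebra which is CM$(2)$. Then
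$$\Pty(R,H)\geq 2\iff j_R(B/I)\geq 2\iff \varphi\text{ is an isomorphism.}$$
If $H$ is semisimple, these conditions are also equivalent to
$j_B(B/I)\geq 2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem1.3}, the first equivalence is the CM$(2)$ condition for the
finitely generated $R$-module $B/I$; both sides hold if $B/I=0$. The second
equivalence is Theorem \ref{thm0.3}, and the last assertion is Corollary
\ref{cor2.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
A Cohen-Macaulay algebra is CM$(2)$, so Theorem \ref{thm3.1} applies.
\end{proof}

\begin{remark}
\label{rem3.2}
\begin{enumerate}
\item[(1)]
The proof does not use the grading, the noetherian property, AS regularity or
inner faithfulness. In particular, the three extra conditions imposed on
ungraded algebras in \cite[Remark 3.6(2)]{BHZ} can be omitted.
\item[(2)]
The CM$(2)$ condition is applied only to $B/I$. For a homogeneous action on a
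noetherian graded algebra this module is graded, so the graded form of the
condition suffices.
\item[(3)]
If $R$ is Cohen-Macaulay, then $\Pty(R,H)=j_R(B/I)$. Theorem \ref{thm0.3}(1)
then shows that $\varphi$ is injective if and only if $\Pty(R,H)\geq 1$.
Compare \cite[Lemma 3.10]{BHZ}, which treats semisimple actions on domains.
\end{enumerate}
\end{remark}

\section{Quotient categories}
\label{sec4}

In this section $R$ is noetherian, $\mathbb N$-graded and locally finite, $H$
is semisimple, and the action is homogeneous. We identify $A$ with $tBt=At$.
The algebra $B$ is noetherian, being finite over $R$ on each side. Every
$A$-submodule $N$ of $Bt$ is recovered from the right ideal $NB$ as $NBt$.
Hence $Bt$ is a noetherian right $A$-module, and by symmetry $tB$ is a
noetherian left $A$-module. In particular, $A$ is noetherian.

For $T=A$ or $B$, let $\gr T$ be the category of finitely generated graded
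$T$-modules. The GK-dimension of $M\in\gr T$ equals the growth of $M_{\leq m}$
\cite[Lemma 6.1]{KL}. So, for $s\geq 0$, the modules of GK-dimension at most
$s$ form a Serre subcategory $\gr_s T$. Let $\pi:\gr T\to\qgr_s T$ be the
quotient functor. The next proof uses the same pair of functors as
\cite[Lemma 2.3]{BHZ}.

\begin{proposition}
\label{pro4.1}
The functor $F(M)=Mt\cong M\otimes_B R$ induces a functor
$\qgr_s B\to\qgr_s A$, which is an equivalence if and only if
$\GKdim B/I\leq s$.
\end{proposition}

\begin{proof}
Since $F$ is exact and $Mt$ is a graded subspace of $M$, the induced functor
exists. If it is an equivalence, then $F(B/I)=0$ forces $B/I\in\gr_s B$.

Conversely, suppose $\GKdim B/I\leq s$. An object of $\gr B$ killed by $F$ is a
finitely generated $B/I$-module, so it is killed by $\pi$. Put
$G(N)=N\otimes_A tB$, so that $FG\cong\mathrm{id}$. If $G$ is applied to a
short exact sequence, the homology of the resulting complex is killed by $F$.
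Hence $\pi G$ is exact. If $y_1,\dots,y_l$ are homogeneous generators of the
left $A$-module $tB$, then $G(N)=\sum_j N\otimes y_j$, and so
$\GKdim G(N)\leq\GKdim N$. Therefore $\pi G$ factors through $\qgr_s A$.
Finally, $F$ kills the kernel and the cokernel of the multiplication map
$GF(M)\to M$, so this map is an isomorphism in $\qgr_s B$. The two induced
functors are thus quasi-inverse.
\end{proof}

Let $d=\GKdim R$. Taking $s=d-2$ and using Theorem \ref{thm3.1} with Remark
\ref{rem3.2}(2), we obtain all the equivalences of \cite[Theorem 3.5]{BHZ}.
Taking $s=d-\alpha$ with $\alpha\leq\Pty(R,H)$ gives \cite[Theorem 0.6]{BHZ}.

\end{document}
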